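\documentclass[12pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\defeq}{\coloneqq}
\newcommand{\sm}[1]{\Sigma_{#1}\,}
\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\lam}[1]{\lambda_{#1}\,}
\newcommand{\ct}{\cdot}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}[2]{\mathsf{ap}_{#1}(#2)}
\newcommand{\dap}[2]{\mathsf{dap}_{#1}(#2)}
\newcommand{\pair}{\mathsf{pair}^{=}}
\newcommand{\iscontr}{\mathsf{iscontr}}
\newcommand{\hfiber}{\mathsf{hfiber}}
\newcommand{\Str}{\mathsf{str}}
\newcommand{\FStr}{\mathsf{fib\mbox{-}str}}
\newcommand{\Alg}{\mathsf{alg}}
\newcommand{\FAlg}{\mathsf{fib\mbox{-}alg}}
\newcommand{\Pres}{\mathsf{pres}}
\newcommand{\FPres}{\mathsf{fib\mbox{-}pres}}
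\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\FHom}{\mathsf{fib\mbox{-}hom}}
\newcommand{\Cell}{\mathsf{2\mbox{-}cell}}
\newcommand{\Rec}{\mathsf{has\mbox{-}rec}}
\newcommand{\Ind}{\mathsf{has\mbox{-}ind}}
\newcommand{\Uniq}{\mathsf{has\mbox{-}rec\mbox{-}uniq}}
\newcommand{\Hinit}{\mathsf{is\mbox{-}hinit}}
\newcommand{\invtri}{\mathbf{I}_\triangle}
\newcommand{\invsq}{\mathbf{I}_\square}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\title{Induction and Homotopy-Initiality for $\W$-Suspensions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Homotopy Type Theory, a higher inductive type can be specified by an induction
principle or by a universal property. Sojakova showed that the two agree for
$\W$-suspensions with propositional computation rules: induction, recursion with
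uniqueness, and homotopy-initiality are equivalent mere propositions. We give a short
proof of the full theorem. The passage from initiality to induction comes down to one
square of functions, whose commutativity is checked on a reflexivity path. The
uniqueness condition is handled by solving its defining equations one after another,
without evaluating its coherence diagram. Function extensionality is the only axiom
used.
\end{abstract}

\section{Introduction}\label{intro}
Homotopy Type Theory (HoTT) \cite{hott} reads types as spaces and proofs of equality as
paths. Spaces can then be presented by generators, much as lists or trees are: a
\emph{higher inductive type} has constructors for paths as well as for points. There are
two natural ways of saying that the constructors generate the type freely. One is an
induction principle, which produces sections of type families. The other is a universal
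property, which speaks only of ordinary functions.

The circle, for example, is generated by a point and a loop. Call any type with a point
and a loop an \emph{algebra}. Induction says that a family over the circle has a section
whenever the point and the loop are lifted to it, and that this section agrees with the
lifts up to a path and a higher path. The universal property says that the circle is
\emph{homotopy-initial}: its homomorphisms into any algebra form a contractible type.

Awodey, Gambino, and Sojakova (\cite{ags_lics,ags}) introduced homotopy-initiality and
proved it equivalent to induction for W-types. Sojakova \cite{sojakova} obtained the
corresponding theorem for \emph{$\W$-suspensions}, a class of higher inductive types
that includes the circle and all suspensions, and added a third equivalent condition:
recursion together with an explicit uniqueness principle. Her proof takes more than
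forty diagrams. Most of them serve to verify a computation rule for a section that has
been transported along a homotopy, and to compare algebra 2-cells with induction data
and with paths between homomorphisms. Related equivalences were later proved for
recursive point constructors \cite{sojakova_popl} and, for algebras on sets, by a
categorical argument \cite{qiit}.

The closest work, and the simplest route we know of, is Rijke's theorem that the
universal property, the dependent universal property, and the induction principle of a
pushout are equivalent \cite[Prop.~2.1.6]{rijke_thesis}. We take three ideas from this
line of work. The first is to phrase each principle as a property of the map that
restricts a function to the constructors (see also \cite{kraus_raumer}). The second,
already used in \cite{ags_lics,sojakova}, is to prove uniqueness by induction on a
family of identity types. The third is to split a map $X \to \sm{x:X}E(x)$ into a map
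$t : X \to X$ and a section of $E \circ t$, and to put $t = \mathsf{id}$ only at the
end. In the form in which we know it from the agda-unimath library \cite{unimath}, that
argument fills a commuting cube of mapping types, transfers the pullback property across
the cube, and then passes from total spaces to fibers. It does not address the
uniqueness principle of \cite{sojakova}.

In this paper we prove Sojakova's theorem directly, with two simplifications. First, the
cube and the theory of pullbacks give way to a single square of functions
(Prop.~\ref{square}). We reindex the family and keep the algebra fixed, so that the
case $t = \mathsf{id}$ is literally the statement we want and no computation rule
remains to be verified. Second, we do not characterize the paths between homomorphisms.
It is enough that a 2-cell out of a given homomorphism \emph{determines its target}
(Prop.~\ref{total}), and this can be read off from the shape of the definition. Not even
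an identity 2-cell has to be constructed. Apart from the unit laws and the invertibility
of the basic operations on paths, all the path algebra that remains is contained in
Prop.~\ref{paths}, whose proof takes four lines.

\section{Basic Homotopy Type Theory}\label{prelim}
We work in intensional Martin-L\"of type theory with $\Sigma$-types, $\Pi$-types,
cumulative universes $\U_0 : \U_1 : \ldots$, and function extensionality. The last is a
consequence of univalence, so this is a fragment of the system of \cite{sojakova}. As
there, $\eta$-conversion is definitional for functions only. We define functions on
pairs by pattern matching, and we tacitly reassociate and reorder iterated
$\Sigma$-types.

\subsection{Paths}
We write $\equiv$ for definitional equality, $\omega \ct \omega'$ and $\omega^{-1}$ for
concatenation and inversion of paths, and $h \sim h'$ for $\prd{x}(h\,x = h'x)$. Given
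$\omega : x = x'$, a family $E$, a function $h$, and a section $u : \prd{x}E(x)$, we
have
\[ \omega^E_* : E(x) \to E(x'), \qquad \ap{h}{\omega} : h\,x = h\,x', \qquad
   \dap{u}{\omega} : \omega^E_*(u\,x) = u\,x'. \]
For $\omega \equiv \refl$ these are definitionally the identity function, $\refl$, and
$\refl$.

\subsection{Truncation levels and equivalences}
A type $S$ is \emph{contractible} if $\iscontr(S) \defeq \sm{x:S}\prd{y:S}(x = y)$ is
inhabited, and a \emph{mere proposition} if any two of its elements are equal. In
particular, a type that is contractible as soon as it is inhabited is a mere
proposition. A map $\varphi$ is an \emph{equivalence} if each
$\hfiber_\varphi(z) \defeq \sm{y}(\varphi\,y = z)$ is contractible. We use the following
textbook facts, none of which concerns higher inductive types.
\begin{itemize}
\item[(F1)] Contractible types are closed under retracts, $\Sigma$, and $\Pi$. If $S$ is
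contractible, then $\sm{x:S}P(x) \simeq P(x_0)$ for any $x_0 : S$. Each $\iscontr(S)$ is
a mere proposition, mere propositions are closed under $\Pi$, and two mere propositions
that imply each other are equivalent \cite[\S\S3.3, 3.6, 3.11]{hott}.

\item[(F2)] A map is an equivalence if and only if it has a two-sided inverse up to
homotopy. If two of $\varphi$, $\psi$, $\psi\circ\varphi$ are equivalences, so is the
third. Path inversion, concatenation with a fixed path, and $\mathsf{ap}_\varphi$ for an
equivalence $\varphi$ are equivalences \cite[\S2.4, Thm.~2.11.1, Chpt.~4]{hott}.

\item[(F3)] Maps $\varphi_x : P(x) \to Q(x)$ are all equivalences if and only if the
induced map $\sm{x}P(x) \to \sm{x}Q(x)$ is one \cite[Thm.~4.7.7]{hott}. In that case so
is the induced map $\prd{x}P(x) \to \prd{x}Q(x)$. If $\psi$ is an equivalence, so is
$(x,v) \mapsto (\psi\,x,v) : \sm{x}P(\psi\,x) \to \sm{y}P(y)$
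\cite[\S11.1]{rijke_book}.

\item[(F4)] Sending $(t,u)$ to $\langle t,u\rangle \defeq \lam{x}(t\,x,u\,x)$ is an
equivalence \cite[Thm.~2.15.7]{hott}
\[ \sm{(t:\prd{x}P(x))}\prd{x}Q(x,t\,x) \;\simeq\; \prd{x}\sm{y:P(x)}Q(x,y). \]

\item[(F5)] There is an equivalence
$\pair : \big(\sm{\omega : y = y'}(\omega^E_*(v) = v')\big) \to \big((y,v) = (y',v')\big)$
with $\pair(\refl,\refl) \equiv \refl$ \cite[Thm.~2.7.2]{hott}.

\item[(F6)] If $\sm{y}R(y)$ is contractible and $R(y_0)$ is inhabited, then
$R(y) \simeq (y_0 = y)$ for every $y$ \cite[Thm.~5.8.2]{hott}.
\end{itemize}

\section{Higher Inductive Types}\label{hits}
Fix types $B,C : \U_i$, a family $A : B \to \U_i$, and maps $f,g : B \to C$. The
associated $\W$-suspension has a point constructor for each $c : C$ and, for each $b:B$
and $a:A(b)$, a path constructor from the point $f\,b$ to the point $g\,b$. The circle is
the case where $B$, $C$, and $A(b)$ are unit types. We do not assume that the
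$\W$-suspension exists, since the theorem is about arbitrary algebras. The notions in
this section and the next are those of \cite[\S4]{sojakova}, with the parameters $A,f,g$
left out of their names. We abbreviate $\prd{b:B}\prd{a:A(b)}$ to $\prd{b,a}$.

\subsection{Algebras}
\begin{definition}
For a type $Y$, the type of \emph{structures} on $Y$ is
\[ \Str(Y) \defeq \sm{q:C\to Y}\prd{b,a}\big(q(f\,b) = q(g\,b)\big). \]
For $(q,r) : \Str(Y)$ and a family $E$ over $Y$, the type of \emph{fibered structures}
on $E$ is
\[ \FStr_{(q,r)}(E) \defeq \sm{(e:\prd{c:C}E(q\,c))}\prd{b,a}
   \big((r_{b,a})^E_*(e(f\,b)) = e(g\,b)\big). \]
The types of \emph{algebras}, and of \emph{fibered algebras} over an algebra $(Y,z)$,
are
\[ \Alg_{\U_k} \defeq \sm{Y:\U_k}\Str(Y), \qquad
   \FAlg_{\U_k}(Y,z) \defeq \sm{E:Y\to\U_k}\FStr_z(E). \]
\end{definition}
From now on $\X \equiv (X,p,s) : \Alg_{\U_j}$ is a fixed algebra.

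\subsection{Algebra homomorphisms}
\begin{definition}\label{def_hom}
For $h : X \to Y$ and $(q,r) : \Str(Y)$, put
\[ \Pres(h,(q,r)) \defeq \sm{(\beta:\prd{c}(h(p\,c) = q\,c))}\prd{b,a}
   \big(\ap{h}{s_{b,a}} \ct \beta(g\,b) = \beta(f\,b) \ct r_{b,a}\big). \]
For $u : \prd{x:X}E(x)$ and $(e,d) : \FStr_{(p,s)}(E)$, put
\begin{multline*}
\FPres(u,(e,d)) \defeq \sm{(\beta:\prd{c}(u(p\,c) = e\,c))} \\ \prd{b,a}
   \big(\dap{u}{s_{b,a}} \ct \beta(g\,b) =
        \ap{(s_{b,a})^E_*}{\beta(f\,b)} \ct d_{b,a}\big).
\end{multline*}
The types of \emph{homomorphisms} and \emph{fibered homomorphisms} out of $\X$ are
\[ \Hom(\X,(Y,z)) \defeq \sm{h}\Pres(h,z), \qquad
   \FHom(\X,(E,w)) \defeq \sm{u}\FPres(u,w). \]
\end{definition}
The components of $\Pres$ and $\FPres$ are the propositional computation rules for
points and for paths. The two elimination principles therefore read as follows.
\begin{notation}
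Recursion and induction into $\U_k$ are the types
\[ \Rec_{\U_k}(\X) \defeq \prd{\Y:\Alg_{\U_k}}\Hom(\X,\Y), \qquad
   \Ind_{\U_k}(\X) \defeq \prd{\Y:\FAlg_{\U_k}(\X)}\FHom(\X,\Y). \]
\end{notation}

\section{Homotopy-Initial Algebras}\label{algebras}
\begin{definition}
The algebra $\X$ is \emph{homotopy-initial} (\emph{h-initial}) on $\U_k$ if we have
\[ \Hinit_{\U_k}(\X) \defeq \prd{\Y:\Alg_{\U_k}}\iscontr(\Hom(\X,\Y)). \]
\end{definition}

\subsection{Main theorem}
The uniqueness principle is stated with the help of two operations on higher paths:
\[ \invtri : (u = v \ct w) \to (v = u \ct w^{-1}), \qquad
   \invsq : (u \ct v = w \ct z) \to (w^{-1} \ct u = z \ct v^{-1}). \]
The first is defined by path induction on $w$; in the base case it inverts its argument
and concatenates unit laws on both sides. The second is defined by path induction on $v$
and $w$; in the base case it only concatenates unit laws on both sides. By path
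induction and (F2), both are equivalences.

\begin{notation}\label{coh}
Let $(h,\gamma,\Theta)$ and $(h',\delta,\Phi)$ be homomorphisms from $\X$ to $(Y,q,r)$,
and let $\alpha : h \sim h'$ and
$\eta : \prd{c}(\gamma(c) = \alpha(p\,c) \ct \delta(c))$. Given $b$ and $a$, put
$m \defeq \ap{h}{s_{b,a}}$ and $m' \defeq \ap{h'}{s_{b,a}}$. Let the subscripts $0$ and
$1$ denote values at $f\,b$ and $g\,b$, so that for instance
$\gamma_0 \equiv \gamma(f\,b)$ and $\alpha_1 \equiv \alpha(p(g\,b))$. We write $L_{b,a}$
for the composite
\begin{align*}
\alpha_0 \ct m' &= (\gamma_0 \ct \delta_0^{-1}) \ct m'
   && \text{via } \invtri(\eta_0) \\
 &= \gamma_0 \ct (\delta_0^{-1} \ct m') && \text{associativity} \\
 &= \gamma_0 \ct (r_{b,a} \ct \delta_1^{-1}) && \text{via } \invsq(\Phi_{b,a}) \\
 &= (\gamma_0 \ct r_{b,a}) \ct \delta_1^{-1} && \text{associativity}
\intertext{and $M_{b,a}$ for the composite}
\alpha_0 \ct m' &= m \ct \alpha_1 && \text{naturality of } \alpha \\
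 &= m \ct (\gamma_1 \ct \delta_1^{-1}) && \text{via } \invtri(\eta_1) \\
 &= (m \ct \gamma_1) \ct \delta_1^{-1} && \text{associativity} \\
 &= (\gamma_0 \ct r_{b,a}) \ct \delta_1^{-1} && \text{via } \Theta_{b,a}.
\end{align*}
Here ``via $\epsilon$'' means $\mathsf{ap}$ of the surrounding expression, applied to
$\epsilon$.
\end{notation}

\begin{definition}\label{def_cell}
The type of \emph{algebra 2-cells} from $\mu \equiv (h,\gamma,\Theta)$ to
$\nu \equiv (h',\delta,\Phi)$ is\footnote{In \cite{sojakova} the eight steps of
Not.~\ref{coh} are drawn as a diagram that is required to commute. Comparing the two
routes from another vertex, or with another bracketing, gives an equivalent type.}
\[ \Cell(\mu,\nu) \defeq \sm{\alpha : h \sim h'}
   \sm{(\eta : \prd{c}(\gamma(c) = \alpha(p\,c) \ct \delta(c)))}
   \prd{b,a}(L_{b,a} = M_{b,a}). \]
The \emph{uniqueness principle} is
$\Uniq_{\U_k}(\X) \defeq \prd{\Y:\Alg_{\U_k}}\prd{\mu,\nu:\Hom(\X,\Y)}\Cell(\mu,\nu)$.
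\end{definition}

\begin{theorem}[Sojakova]\label{main}
Let $\X : \Alg_{\U_j}$ and $k \geq j$. The three types
\[ \Ind_{\U_k}(\X), \qquad \Rec_{\U_k}(\X) \times \Uniq_{\U_k}(\X), \qquad
   \Hinit_{\U_k}(\X) \]
are mere propositions, and they are equivalent to one another.
\end{theorem}

\begin{proof}
There are four steps, each carried out in full in the appendix.
\begin{enumerate}
\item[\emph{1)}] \emph{The types of (fibered) homomorphisms are the homotopy fibers of
restriction to the constructors, see \ref{pf_fibers}.}
\item[\emph{2)}] \emph{Induction implies h-initiality, see \ref{pf_ind_hinit}.}
\item[\emph{3)}] \emph{H-initiality implies that $\FHom(\X,\Y)$ is contractible for
every $\Y : \FAlg_{\U_k}(\X)$, see \ref{pf_hinit_ind}.}
\item[\emph{4)}] \emph{Recursion plus uniqueness is equivalent to h-initiality, see
\ref{pf_uniq}.}
\end{enumerate}
The first step is a tool for the next two. By (F1), $\Hinit_{\U_k}(\X)$ is a mere
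proposition, and by the third step it implies that $\Ind_{\U_k}(\X)$ is contractible.
With the second step it follows that $\Ind_{\U_k}(\X)$ is contractible as soon as it is
inhabited, and hence a mere proposition. These two mere propositions imply each other,
so they are equivalent. The fourth step accounts for the remaining type.
\end{proof}

\section{Conclusion}\label{conc}
We have proved the main theorem of \cite{sojakova}, with its original 2-cells and
universe levels, from function extensionality alone. Fibered 2-cells and the dependent
uniqueness principle play no part, and neither do identities or composites of
homomorphisms. The hypothesis $k \geq j$ is used once, at the end of
\ref{pf_hinit_ind}. It can be traded for one universe level: Prop.~\ref{square}, applied
to $Y \defeq \U_k$ and $E \defeq \lam{Z:\U_k}Z$, shows that h-initiality on $\U_{k+1}$
implies induction into $\U_k$ for every $j$.

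The restriction maps exist because the constructors are not recursive, a point also made
in \cite{kraus_raumer}. We therefore make no claim about the larger class of types
studied in \cite{sojakova_popl}. The proof has not been checked in a proof assistant.

\begin{thebibliography}{10}
\bibitem{qiit} T.~Altenkirch, P.~Capriotti, G.~Dijkstra, N.~Kraus, and
F.~Nordvall Forsberg. Quotient inductive-inductive types. In \emph{FoSSaCS}, 2018.
arXiv:1612.02346.
\bibitem{ags_lics} S.~Awodey, N.~Gambino, and K.~Sojakova. Inductive types in homotopy
type theory. In \emph{LICS}, pages 95--104, 2012. arXiv:1201.3898.
\bibitem{ags} S.~Awodey, N.~Gambino, and K.~Sojakova. Homotopy-initial algebras in type
theory. \emph{Journal of the ACM}, 63(6), 2017. arXiv:1504.05531.
\bibitem{kraus_raumer} N.~Kraus and J.~von Raumer. Path spaces of higher inductive types
in homotopy type theory. In \emph{LICS}, 2019. arXiv:1901.06022.
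\bibitem{rijke_thesis} E.~Rijke. \emph{Classifying Types}. PhD thesis, Carnegie Mellon
University, 2018. arXiv:1906.09435.
\bibitem{rijke_book} E.~Rijke. \emph{Introduction to Homotopy Type Theory}.
arXiv:2212.11082, 2022.
\bibitem{unimath} E.~Rijke, E.~Stenholm, J.~Prieto-Cubides, F.~Bakke, et al. The
agda-unimath library. \url{https://github.com/UniMath/agda-unimath}.
\bibitem{sojakova} K.~Sojakova. Higher inductive types as homotopy-initial algebras.
Technical Report CMU-CS-14-101, Carnegie Mellon University, 2014. arXiv:1402.0761.
\bibitem{sojakova_popl} K.~Sojakova. Higher inductive types as homotopy-initial
algebras. In \emph{POPL}, pages 31--42, 2015.
\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study, 2013.
\end{thebibliography}

\appendix
\section{Proof of the Main Theorem}

\subsection{\emph{Preliminaries}}
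We say that a condition $R(y)$ \emph{determines} $y$ if $\sm{y}R(y)$ is contractible.
The next proposition is the familiar method of contracting singletons one at a time
(cf.\ \cite[Chpt.~11]{rijke_book}).

\begin{proposition}\label{solve}\leavevmode
\begin{enumerate}
\item If $\varphi$ is an equivalence, each of the conditions $\varphi(y) = z$ and
$z = \varphi(y)$ determines $y$.
\item If $R_x(y)$ determines $y$ for every $x$, then $\prd{x}R_x(y\,x)$ determines the
function $y$.
\item If $R(y)$ determines $y$, and $R'(y,w,y')$ determines $y'$ for all $y$ and
$w : R(y)$, then $\sm{w:R(y)}R'(y,w,y')$ determines the pair $(y,y')$. The type of $y'$
may depend on $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim is the definition of an equivalence, up to path inversion. In the
second, the total type is equivalent by (F4) to $\prd{x}\sm{y}R_x(y)$. In the third, it
can be reordered to $\sm{(y,w)}\sm{y'}R'(y,w,y')$. Both are contractible by (F1).
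\end{proof}

\begin{proposition}\label{paths}
Let $\omega : x = x'$ be a path in $X$ and let $Y$ be a type.
\begin{enumerate}
\item For $y,y' : Y$ there are equivalences
$\kappa_\omega : (\omega_*^{\lam{x}Y}(y) = y') \to (y = y')$ such that, for every
$h : X \to Y$,
\[ \kappa_\omega(\dap{h}{\omega}) = \ap{h}{\omega}. \]
\item Let $E$ be a family over $Y$ and $t : X \to Y$. For $v : E(t\,x)$ and
$v' : E(t\,x')$ there are equivalences
$\tau_\omega : (\omega^{E\circ t}_*(v) = v') \to ((\ap{t}{\omega})^E_*(v) = v')$ such
that, for every $u : \prd{x}E(t\,x)$,
\[ \pair\big(\ap{t}{\omega},\,\tau_\omega(\dap{u}{\omega})\big)
   = \ap{\langle t,u\rangle}{\omega}. \]
\item For $h,h' : X \to Y$, $v : h\,x = h'x$, and $v' : h\,x' = h'x'$, there is a map
\[ \big(\ap{h}{\omega} \ct v' = v \ct \ap{h'}{\omega}\big) \to
   \big(\omega_*^{\lam{x}(h\,x = h'x)}(v) = v'\big). \]
\end{enumerate}
\end{proposition}
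\begin{proof}
By path induction we may take $\omega \equiv \refl$. Let $\kappa_\refl$ and $\tau_\refl$
be identity functions; both equations then read $\refl = \refl$. In the third part we
must pass from $\refl \ct v' = v \ct \refl$ to $v = v'$, which the unit laws allow.
\end{proof}

\subsection{\emph{Homomorphisms as homotopy fibers}}\label{pf_fibers}
For a type $Y$ and a family $E$ over $X$, define the \emph{restriction maps}
\begin{align*}
\rho_Y &: (X \to Y) \to \Str(Y), &
\rho_Y(h) &\defeq \big(\lam{c}h(p\,c),\ \lam{b,a}\ap{h}{s_{b,a}}\big), \\
\rho^E &: \big(\prd{x}E(x)\big) \to \FStr_{(p,s)}(E), &
\rho^E(u) &\defeq \big(\lam{c}u(p\,c),\ \lam{b,a}\dap{u}{s_{b,a}}\big).
\end{align*}

\begin{proposition}\label{fibers}
We have $\Pres(h,z) \simeq (\rho_Y(h) = z)$ and $\FPres(u,w) \simeq (\rho^E(u) = w)$.
Hence
\[ \Hom(\X,(Y,z)) \simeq \hfiber_{\rho_Y}(z), \qquad
   \FHom(\X,(E,w)) \simeq \hfiber_{\rho^E}(w). \]
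\end{proposition}
\begin{proof}
Fix $h$, regard $z \equiv (q,r)$ as the unknown, and apply Prop.~\ref{solve}. The first
condition in $\Pres(h,z)$ determines $q$. Given $q$ and $\beta$, the second determines
$r$, because $r_{b,a} \mapsto \beta(f\,b) \ct r_{b,a}$ is an equivalence. Thus
$\Pres(h,z)$ determines $z$. Moreover, $\Pres(h,\rho_Y(h))$ is inhabited: take
$\beta(c) \defeq \refl$ and use the unit laws. Now (F6) applies.

The same argument works for $\FPres$. There $d_{b,a}$ is concatenated with the fixed
path $\ap{(s_{b,a})^E_*}{\beta(f\,b)}$, which is $\refl$ when $\beta(f\,b)$ is. The last
two equivalences follow by (F3).
\end{proof}

So $\X$ is h-initial on $\U_k$ exactly when $\rho_Y$ is an equivalence for every
$Y : \U_k$. Likewise, induction into $\U_k$ provides a right inverse of $\rho^E$ for
every $E : X \to \U_k$.

\subsection{\emph{Induction implies homotopy-initiality}}\label{pf_ind_hinit}
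Assume $\Ind_{\U_k}(\X)$ and let $Y : \U_k$. By Prop.~\ref{paths}(1) and (F3), the map
\[ K : \FStr_{(p,s)}(\lam{x}Y) \to \Str(Y), \qquad
   K(e,d) \defeq \big(e,\ \lam{b,a}\kappa_{s_{b,a}}(d_{b,a})\big) \]
is an equivalence, and $K \circ \rho^{\lam{x}Y} \sim \rho_Y$. Since $\rho^{\lam{x}Y}$
has a right inverse, $\rho_Y$ has a right inverse $\sigma$.

To see that $\sigma$ is also a left inverse, let $h' : X \to Y$ and put
$h \defeq \sigma(\rho_Y(h'))$. Then $\rho_Y(h) = \rho_Y(h')$, so Prop.~\ref{fibers}
gives an element of $\Pres(h,\rho_Y(h'))$, that is,
\[ \beta : \prd{c}\big(h(p\,c) = h'(p\,c)\big) \quad\text{and}\quad
   \prd{b,a}\big(\ap{h}{s_{b,a}} \ct \beta(g\,b)
      = \beta(f\,b) \ct \ap{h'}{s_{b,a}}\big). \]
Prop.~\ref{paths}(3) turns these data into a fibered structure on
$\lam{x}(h\,x = h'x) : X \to \U_k$. Induction yields $h \sim h'$, and hence $h = h'$.
Thus $\rho_Y$ is an equivalence for every $Y : \U_k$, and $\X$ is h-initial.

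\subsection{\emph{Homotopy-initiality implies induction}}\label{pf_hinit_ind}
\begin{proposition}\label{square}
Let $E$ be a family over a type $Y$, and put $T \defeq \sm{y:Y}E(y)$. If $\rho_Y$ and
$\rho_T$ are equivalences, then so is $\rho^{E\circ t}$ for every $t : X \to Y$.
\end{proposition}
\begin{proof}
Let $\Psi$ be the composite
\[ \sm{t:X\to Y}\FStr_{(p,s)}(E\circ t) \;\to\;
   \sm{t:X\to Y}\FStr_{\rho_Y(t)}(E) \;\to\;
   \sm{z:\Str(Y)}\FStr_z(E) \;\to\; \Str(T) \]
of the following three equivalences.
\begin{itemize}
\item The first keeps $t$ and sends $(e,d)$ to
$(e,\lam{b,a}\tau_{s_{b,a}}(d_{b,a}))$. It is an equivalence by Prop.~\ref{paths}(2) and
(F3).
\item The second sends $(t,w)$ to $(\rho_Y(t),w)$. It is an equivalence by the
hypothesis on $\rho_Y$ and (F3).
\item The third sends $((q,r),(e,d))$ to
$(\langle q,e\rangle,\lam{b,a}\pair(r_{b,a},d_{b,a}))$. It is an equivalence on the
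components $(q,e)$ by (F4), and on the components $(r,d)$, for fixed $(q,e)$, by (F4)
and (F5). So it is an equivalence by (F3).
\end{itemize}
Now consider the square
\[
\begin{tikzcd}[column sep=large,row sep=large]
\sm{t:X\to Y}\prd{x:X}E(t\,x)
  \arrow[r,"{\langle -,-\rangle}"]
  \arrow[d,"{(t,u)\,\mapsto\,(t,\,\rho^{E\circ t}(u))}"']
& (X \to T) \arrow[d,"\rho_T"] \\
\sm{t:X\to Y}\FStr_{(p,s)}(E\circ t) \arrow[r,"\Psi"'] & \Str(T)
\end{tikzcd}
\]
Both routes send $(t,u)$ to a structure whose first component is definitionally
$\lam{c}(t(p\,c),u(p\,c))$. At $b,a$, the second components are
\[ \pair\big(\ap{t}{s_{b,a}},\,\tau_{s_{b,a}}(\dap{u}{s_{b,a}})\big)
   \qquad\text{and}\qquad \ap{\langle t,u\rangle}{s_{b,a}}, \]
and these are equal by Prop.~\ref{paths}(2). So the square commutes by function
extensionality. Its top, right, and bottom maps are equivalences, hence so is the left
map by (F2). By (F3), each $\rho^{E\circ t}$ is an equivalence.
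\end{proof}

Assume $\Hinit_{\U_k}(\X)$ and let $E : X \to \U_k$. As $k \geq j$, both $X$ and
$\sm{x:X}E(x)$ lie in $\U_k$, so their restriction maps are equivalences. Apply
Prop.~\ref{square} with $Y \defeq X$ and $t \defeq \mathsf{id}_X$. Since
$E \circ \mathsf{id}_X \equiv E$, it says that $\rho^E$ is an equivalence. By
Prop.~\ref{fibers}, $\FHom(\X,(E,w))$ is contractible for every $w$.

\subsection{\emph{Recursion plus uniqueness is homotopy-initiality}}\label{pf_uniq}
\begin{proposition}\label{total}
Let $R(\mu,\nu)$ be a family of types indexed by $\mu,\nu : H$, and suppose that
$R(\mu,\nu)$ determines $\nu$ for each $\mu$. Then
\[ H \times \prd{\mu,\nu:H}R(\mu,\nu) \;\simeq\; \iscontr(H). \]
\end{proposition}
\begin{proof}
An element of the left side gives some $\mu : H$ and exhibits $H$ as a retract of
$\sm{\nu}R(\mu,\nu)$, so $H$ is contractible. Conversely, let $H$ be contractible. By
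(F1), each $R(\mu,\nu)$ is equivalent to $\sm{\nu'}R(\mu,\nu')$ and hence contractible,
so the whole left side is contractible. The two sides are therefore mere propositions
that imply each other.
\end{proof}
Note that $R$ is not required to be reflexive. This is what spares us any calculation
with $L$ and $M$.

\begin{proposition}\label{cell}
For each $\mu : \Hom(\X,\Y)$, the condition $\Cell(\mu,\nu)$ determines $\nu$.
\end{proposition}
\begin{proof}
Write $\mu \equiv (h,\gamma,\Theta)$ and solve for $\nu \equiv (h',\delta,\Phi)$ in
three stages, using Prop.~\ref{solve}.
\begin{itemize}
\item The condition $\prd{x}(h\,x = h'x)$ determines $h'$.
\item Given $h'$ and $\alpha$, the condition
$\prd{c}(\gamma(c) = \alpha(p\,c) \ct \delta(c))$ determines $\delta$, because
concatenation with $\alpha(p\,c)$ is an equivalence.
\item Given also $\delta$ and $\eta$, the condition $\prd{b,a}(L_{b,a} = M_{b,a})$
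determines $\Phi$. Indeed, $M_{b,a}$ does not involve $\Phi$. The path $L_{b,a}$ is
obtained from $\Phi_{b,a}$ by applying $\invsq$, then
$\mathsf{ap}_{\gamma_0 \ct (-)}$, and then concatenating with three paths that do not
involve $\Phi$. The first of these operations is an equivalence, and so are the others
by (F2). \qedhere
\end{itemize}
\end{proof}

By (F4), then by Props.~\ref{total} and~\ref{cell} with (F3), we conclude that
\begin{align*}
\Rec_{\U_k}(\X) \times \Uniq_{\U_k}(\X)
 &\simeq \prd{\Y:\Alg_{\U_k}}\big(\Hom(\X,\Y) \times \prd{\mu,\nu}\Cell(\mu,\nu)\big) \\
 &\simeq \prd{\Y:\Alg_{\U_k}}\iscontr(\Hom(\X,\Y)) \;\equiv\; \Hinit_{\U_k}(\X).
\end{align*}
This completes the proof of Thm.~\ref{main}.

\end{document}
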